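\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\p}{\bm{p}} \newcommand{\q}{\bm{q}} \newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}} \newcommand{\z}{\bm{z}} \newcommand{\m}{\bm{m}}
\newcommand{\bc}{\bm{c}} \newcommand{\bd}{\bm{d}} \newcommand{\bt}{\bm{t}}
\newcommand{\btau}{\bm{\tau}} \newcommand{\bmu}{\bm{\mu}}
\newcommand{\bxi}{\bm{\xi}} \newcommand{\one}{\bm{1}}
\newcommand{\D}{\bm{D}} \newcommand{\Om}{\bm{\Omega}} \newcommand{\HH}{\bm{H}}
\newcommand{\M}{\bm{M}} \newcommand{\I}{\bm{I}} \newcommand{\A}{\bm{A}}
\newcommand{\CS}{\mathcal{C}} \newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}} \newcommand{\E}{\mathbb{E}}
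\newcommand{\dd}[2]{\langle #1,#2\rangle}
\newcommand{\av}[2]{\langle #1,#2\rangle_{N}}
\DeclareMathOperator{\diag}{diag}

\title{Learning to Tax an Oligopoly: A Price-Test Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multiproduct firms set the prices of $N$ differentiated goods, and a planner
wants to improve the outcome with per-unit taxes and subsidies that pay for
themselves. She knows neither costs nor demand, which is smooth but has no
functional form. We show that she does not need to estimate the network of
cross-price effects or the curvature of demand. Their influence on the optimal
policy is captured by \emph{price tests}, in one of which markups are randomly
perturbed firm by firm. If the total sensitivity of each good's demand to
prices is bounded and equilibrium is stable, then a \emph{constant number of
shoppers per good} suffices to find a scheme that runs no deficit and leaves
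almost no room for further reform. Under a concavity condition, met by linear
and logit demand, the scheme is almost globally optimal. The dependence on $N$
is the best possible. Uncorrelated price variation requires order $N^2$
shoppers, and global optimality without concavity requires exponentially many.
\end{abstract}

\section{Introduction}

When firms have market power, a planner can often improve on the market by
taxing some goods in order to subsidize others. \citet{GGGTT2021} solve this
Pigouvian problem for a price-setting oligopoly in which demand is linear, at
least locally, and the matrix of cross-price effects is known. The obstacle to
using any such solution is information. A market with $N$ goods has order
$N^2$ cross-price effects. If demand is nonlinear, the incidence of a tax also
depends on how each firm's demand slopes move with each price, which adds at
least as many unknowns. \citet{GGGTT2024} identify this curse of dimensionality
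as the central difficulty. They overcome it for infinitesimal subsidies in
markets with large-scale complementarities. This leaves open whether a good
self-financing tax system can be found, from a realistic amount of data, in an
ordinary market with substitutes, curved demand and multiproduct firms.

This paper shows that it can. Our planner, who may be the operator of a
marketplace, sees current prices and sales and knows who owns each good. She
can show prices of her choice to sampled shoppers and record what they buy.
Each shopper is seen once and may buy just one item. The planner then announces
per-unit taxes, and firms move to the new Bertrand equilibrium.

The main tool is an identity. To evaluate a reform, the planner needs to know
how each price affects the markups of all firms. Slutsky symmetry, applied to
the second derivatives of demand as well as the first, reverses this question.
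The effect of the price of good $j$ on industry profit can be read from the
\emph{sales of good $j$} in a test that moves all prices, each by an amount
proportional to its markup. Part of the movement is a random sign, drawn
separately for each firm, and this part picks up exactly the curvature that
matters for incidence. The same test serves for every $j$ at once.

We obtain three results. First, the identity gives a Ramsey rule for Bertrand
oligopoly with arbitrary smooth demand and ownership. At the best scheme for
consumers, two treatments generate sales whose percentage difference is the same
for all goods. One scales up the taxes. The other scales up and randomly
perturbs the markups.

Second, and most importantly, the planner's problem can be solved with a sample
that is \emph{linear} in the number of goods. With about $N\varepsilon^{-6}$
shoppers she finds a scheme that, with high probability, runs no deficit, does
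not lower welfare, and is optimal to first order up to an error $\varepsilon$.
If the problem is concave in suitable coordinates, the scheme is within
$\varepsilon$ of what a fully informed planner achieves. The reforms are not
infinitesimal, and the objective may be consumer surplus or total surplus. The
number of rounds of testing does not depend on $N$.

Third, the result cannot be improved in three respects. Order $N$ shoppers are
necessary even with linear demand. If test prices vary in an uncorrelated way
across goods, as they do in the usual designs for estimating cross-price
effects, order $N^2$ shoppers are necessary. Without concavity, no procedure
finds the global optimum from fewer than exponentially many shoppers.

\subsection{Related literature}

The closest papers are the two just mentioned. \citet{GGGTT2021} describe
optimal budget-balanced taxes through the eigenvectors of the matrix of
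cross-price effects. The main theorem of \citet{GGGTT2024} uses a noisy signal
of that matrix to raise total surplus at first order. It assumes single-product
firms, demand that is locally linear in own price, and eigenvalues that are
large relative to the noise. Its interventions cost money, and their gains go to
producers. We drop these restrictions and ask for an optimum. In exchange, we
let the planner design her data and we bound the total sensitivity of demand.
The bound holds in standard discrete-choice models but excludes their regime of
diverging eigenvalues, so our theorem does not imply theirs.

In competitive markets, the use of Slutsky symmetry to express optimality
through a proportional scaling of taxes is due to \citet{Ramsey}; see also
\citet{Mirrlees}. Tax rules under imperfect competition are derived by
\citet{Myles}, \citet{AH} and \citet{Reinhorn}, among others. \citet{WF} and
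\citet{Koh} show how incidence depends on curvature. These papers take the
relevant derivatives as known. Our step is to carry Ramsey's argument one
derivative further, so that they need not be known. Our local notion of
optimality follows \citet{Guesnerie}.

We also build on work on pricing experiments. \citet{Li2015} bound the number
of experiments needed to estimate a structured matrix of cross effects.
\citet{Roth} learn welfare-maximizing prices for a single seller who knows his
costs. \citet{WagerXu} estimate the equilibrium effect of a platform's payment
from small random perturbations. None of these papers has to predict how
price-setting firms respond to a vector of taxes. Several of our techniques are
standard: random-sign probing \citep{Hutchinson,Spall,Bekas}, feasible-direction
methods \citep{FW,Zoutendijk}, the median device of \citet{NY}, and
change-of-measure lower bounds.

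\section{Price tests and oligopoly competition}

We write $\dd{\x}{\y}$ for the dot product, $\x\circ\y$ for the entrywise
product, $\one$ for the vector of ones, and $\partial_j$ for the derivative in
the price of good $j$. A \emph{box} is a product of compact intervals.

\subsection{Market structure}

Goods $1,\dots,N$ are partitioned among firms. We identify a firm $f$ with the
set of its goods. Marginal costs $\bc$ are constant. There is a large
population of shoppers with quasilinear preferences, who may differ in any way.
Their average surplus at prices $\p$ is a convex function $\CS(\p)$, and average
demand is $\q(\p)=-\nabla\CS(\p)$. The spillover matrix $\D(\p)$, with entries
$D_{ij}=\partial_jq_i$, is therefore symmetric and negative semidefinite. Goods
may be substitutes or complements. Let $\Om(\p)$ have entries $-D_{ij}$ if goods
$i$ and $j$ have the same owner, and $0$ otherwise.

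\subsection{Equilibrium}

Given per-unit taxes $\btau$, which may be negative, firms simultaneously set
prices, and firm $f$ earns $\sum_{i\in f}(p_i-c_i-\tau_i)q_i(\p)$. The
first-order conditions are $\q(\p)=\Om(\p)(\p-\bc-\btau)$. So if $\p$ is an
interior equilibrium and $\Om(\p)$ is invertible, the markups and the taxes
must be
\[
\bmu(\p)=\Om(\p)^{-1}\q(\p),\qquad \bt(\p)=\p-\bc-\bmu(\p).
\]
Industry profit and tax revenue are then
\[
\Pi(\p)=\dd{\bmu(\p)}{\q(\p)},\qquad R(\p)=\dd{\bt(\p)}{\q(\p)}.
\]
We can thus view the planner as choosing prices and supporting them with the
taxes $\bt(\p)$. The status quo $\p^0$ is an interior equilibrium without taxes,
and its sales are $\q^0$, with all $q^0_i>0$. Since $\bt(\p^0)=\bm 0$, costs can
be eliminated:
\begin{equation}\label{eq:t}
\bt(\p)=\p-\p^0+\bmu(\p^0)-\bmu(\p).
\end{equation}

\subsection{Incidence in terms of price tests}

The gradient of consumer surplus is $-\q$, which is observable. The gradients of
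$\Pi$ and $R$ are the difficult objects. Define the vector
\[
\HH[\x]=\sum_f\sum_{j,k\in f}x_jx_k\,\partial_j\partial_k\q(\p).
\]
Let $\bxi\in\{-1,1\}^N$ be obtained by tossing an independent fair coin for each
firm and giving its sign to all of the firm's goods.

\begin{prop}\label{prop:id}
Suppose that demand is twice continuously differentiable near $\p$ and that
$\Om(\p)$ is positive definite. Then, at $\p$,
\begin{equation}\label{eq:id}
\nabla\Pi=2\D\bmu+\HH[\bmu],\qquad
\nabla R=\q+\D(\bt-\bmu)-\HH[\bmu].
\end{equation}
Consequently $\nabla R=\q+\lim_{h\downarrow0}(\q^A-\q^B)/h$, where
\[
\q^A=\q(\p+h\bt),\qquad
\q^B=\E\,\q\bigl(\p+h\bmu+\sqrt{2h}\,\bxi\circ\bmu\bigr).
\]
\end{prop}

\begin{proof}
The function $\Phi(\p,\m)=2\dd{\m}{\q(\p)}-\dd{\m}{\Om(\p)\m}$ is maximized over
$\m$ at $\m=\bmu(\p)$, where it equals $\Pi(\p)$. In terms of consumer surplus,
\[
\Phi(\p,\m)=-\Bigl(2\sum_jm_j\partial_j+\sum_f\sum_{j,k\in f}
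m_jm_k\partial_j\partial_k\Bigr)\CS(\p).
\]
For fixed $\m$, the operator in parentheses commutes with the gradient in $\p$.
Since $-\nabla\CS=\q$, we get $\nabla_{\p}\Phi=2\D\m+\HH[\m]$. The envelope
theorem gives the formula for $\nabla\Pi$. The formula for $\nabla R$ follows
from $R=\dd{\p-\bc}{\q}-\Pi$, the symmetry of $\D$, and $\p-\bc=\bt+\bmu$.
Finally, $\E\xi_j=0$, while $\E\xi_j\xi_k$ is $1$ if $j$ and $k$ have the same
owner and $0$ otherwise. Taylor's theorem gives $\q^A=\q+h\D\bt+o(h)$ and
$\q^B=\q+h\D\bmu+h\HH[\bmu]+o(h)$.
\end{proof}

\subsubsection{Example}
Two firms sell one good each. With $\x=\p-\p^0$, demand near the status quo is
\[
q_1=1-x_1+\kappa x_1x_2,\qquad q_2=1-x_2+\tfrac{\kappa}{2}x_1^2,
\qquad \kappa>0.
\]
At the status quo $\D=-\I$ and $\bmu=(1,1)$. The goods look independent and
identical, and the spillover matrix suggests that there is nothing to gain. But
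a higher price for good 2 makes the demand for good 1 less sensitive to its own
price. Firm 1 then takes a larger markup, at the expense of tax revenue. The
same parameter $\kappa$ makes the sales of good 2 rise on average when the price
of good 1 is randomized, and this is what the test detects. We have
$\HH[\bmu]=(0,\kappa)$ and $\nabla R=(2,2-\kappa)$. Raising $p_1$ a little, and
lowering $p_2$ by slightly more, increases both revenue and consumer surplus.

\subsubsection{Comments on the identity}
At an interior maximum of consumer surplus subject to $R\ge0$, the vector
$\nabla R$ is a multiple of $\q$. By Proposition \ref{prop:id},
\[
\lim_{h\downarrow0}\frac{q^A_i-q^B_i}{h\,q_i}\quad
\text{is the same for every good } i.
\]
If markups are zero, test $B$ leaves prices unchanged and this is Ramsey's rule.
If demand is linear and firms sell one good each, then $\HH=\bm0$. In units with
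$D_{ii}=-1$, the status quo then has $\nabla R=(\I-\D)\q$. The matrix $\I-\D$ is
the inverse of the pass-through matrix that \citet{GGGTT2021} diagonalize. The
test evaluates it on the one vector that matters.

\section{Pigouvian intervention in an unknown market}

The planner's objective is $\W=\CS+\alpha\Pi+\beta R$, with
$\alpha,\beta\in[0,1]$. It is consumer surplus if $\alpha=\beta=0$, consumer
surplus with unspent revenue rebated if $(\alpha,\beta)=(0,1)$, and total
surplus if $\alpha=\beta=1$. She considers reforms that keep prices in a box $P$
containing $\p^0$. With full information she would attain
\[
\W^*=\max\{\W(\p):\p\in P,\ R(\p)\ge0\}.
\]

Quantities are per shopper and are scaled so that $\sum_iq_i^0\le1$. We measure
price changes by the sales-weighted norm $\|\x\|=(\sum_iq^0_ix_i^2)^{1/2}$. All
bounds are expressed through one number $K\ge1$. Let $X$ be a box, with sides
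of length at most $K$, that contains every point within sup-distance $1/K$ of
$P$. Firms may choose any prices in $X$, and possibly others.

\begin{assumption}\label{ass:demand}
On $X$, demand is four times continuously differentiable,
$0\le q_i\le Kq_i^0$, and
\[
\sum_{j_1,\dots,j_k}|\partial_{j_1}\cdots\partial_{j_k}q_i|\le Kq_i^0
\qquad\text{for all $i$ and } k=1,\dots,4.
\]
On $P$, we have $\Om\succeq\diag(\q^0)/K$ and $\|\bmu\|_\infty\le K$.
\end{assumption}

The assumption bounds the percentage response of a good's demand to a
simultaneous change in all prices. It imposes no sparsity, low rank, sign
pattern or functional form, and market shares may be very unequal. Next, like
\citet{GGGTT2021}, we require equilibrium to be well defined. We also require it
to be stable.

\begin{assumption}\label{ass:eq}
There is a box $\T$ of taxes such that each $\btau\in\T$ induces a unique
pure-strategy equilibrium $\p^*(\btau)$. It lies in $X$, and
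$\|\p^*(\btau)-\p^*(\btau')\|\le K\|\btau-\btau'\|$. For each $\p\in P$, we have
$\bt(\p)\in\T$ and $\p^*(\bt(\p))=\p$.
\end{assumption}

The planner knows $\p^0$, $\q^0$, the ownership structure, the three boxes and
$K$. A sampled shopper who is shown prices $\p\in X$ buys a random basket
$\y(\p)$, independently of the past, with
\[
\E\,\y(\p)=\q(\p),\qquad \E\,y_i(\p)^2\le Kq_i^0.
\]
The second condition is automatic if she buys at most one unit of each good. A
\emph{procedure} shows prices to a sequence of shoppers, possibly at random and
depending on earlier purchases, and then announces a tax
$\widehat{\btau}\in\T$. The test prices can be produced by coupons and
surcharges on a negligible part of the population. We assume that firms react
only to the announced tax. Let $\widehat R$ and $\widehat\W$ be revenue and
welfare in the equilibrium $\p^*(\widehat{\btau})$.

We use two standards of optimality. The first is local. For $\p\in P$ with
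$R(\p)\ge0$, define the \emph{remaining leverage}
\[
\ell(\p)=\max_{\bd\in P-\p}\ \min\bigl\{\dd{\nabla\W(\p)}{\bd},\
R(\p)+\dd{\nabla R(\p)}{\bd}\bigr\}\ \ge0.\footnotemark
\]
\footnotetext{We borrow the word from \citet{GGGTT2021}, whose measure is
defined differently.}%
It is positive exactly when some reform raises welfare and leaves a budget
surplus, to first order. It vanishes at every local optimum.

The second standard is global and requires concavity. Call the market
\emph{regular} if $R\ge1/K$ somewhere in $P$ and the following holds for some
function $\phi$ with $1/K\le\phi'\le K$. Any $\p,\p'\in P$ are joined by a
differentiable path $[0,1]\to P$ along which $R$ and $\phi(\W)$ are concave, and
whose initial velocity $\bm v$ satisfies $\p+\bm v/K\in P$. The planner does not
need to know these paths, or whether the market is regular.

\begin{thm}\label{thm:main}
There is a constant $C$, bounded by a polynomial in $K$ and independent of $N$
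and of ownership, with the following property. For all
$\varepsilon,\delta\in(0,\frac12)$, there is a procedure that uses at most
\[
C\,N\,\varepsilon^{-6}\log^2\frac1{\varepsilon\delta}
\]
shoppers, in at most $C\varepsilon^{-2}\log(1/\varepsilon)$ rounds, such that in
every market satisfying Assumptions \ref{ass:demand} and \ref{ass:eq}, with
probability at least $1-\delta$:
\begin{enumerate}
\item $\widehat R\ge0$ and $\widehat\W\ge\W(\p^0)$. If
$\ell(\p^0)>\varepsilon$, then $\widehat\W\ge\W(\p^0)+\ell(\p^0)^2/C$.
\item There is $\widehat\p\in P$ with $R(\widehat\p)\ge0$ and
$\ell(\widehat\p)\le\varepsilon$ such that
$\|\p^*(\widehat{\btau})-\widehat\p\|\le\varepsilon$ and
$|\widehat\W-\W(\widehat\p)|\le\varepsilon$.
\item If the market is regular, then $\widehat\W\ge\W^*-\varepsilon$.
\end{enumerate}
\end{thm}

Appendix \ref{app:main} contains the proof. The procedure keeps a candidate
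price vector, initially $\p^0$. It first learns the markups at the candidate.
For a large firm these solve a large linear system, which is solved iteratively
by tests, without estimating its coefficients. It then runs the tests behind
\eqref{eq:id} and moves the candidate in a direction that improves welfare and
respects the budget. When no such direction remains, it announces the
supporting taxes. The number of goods enters the sample size only once: each
test must measure one vector of $N$ sales. We have not tried to optimize the
power of $\varepsilon$.

The next result, proved in Appendix \ref{app:examples}, shows that the
hypotheses hold in familiar models with constants that do not grow with $N$.

\begin{prop}\label{prop:ex}
Let ownership be arbitrary.
\begin{enumerate}
\item \emph{Mixed logit} \citep{BLP}. Let tastes and price coefficients have any
joint distribution, with price coefficients in $[a_-,a_+]\subset(0,\infty)$.
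Suppose that on $P$ no type of shopper buys from a single firm with probability
above $1-\rho$, where $\rho>0$. Then Assumption \ref{ass:demand} holds with a
constant that depends only on $a_-$, $a_+$, $\rho$ and the longest side of $X$.
\item \emph{Linear demand.} Let demand be linear, with prices chosen in $X$, and
let Assumption \ref{ass:demand} hold. Suppose that $\bt(P)\subset\T$ and that
for $\btau\in\T$ the solution of the first-order conditions lies in $X$. Then
Assumption \ref{ass:eq} holds. If also $\beta\ge\max\{\alpha,\frac12\}$,
$\Pi(\p^0)\ge1/K$ and $P\supset\p^0+[-1/K,1/K]^N$, then the market is regular
with a constant polynomial in $K$.
\item \emph{Logit.} Let $q_i=e^{v_i-p_i}/(1+\sum_je^{v_j-p_j})$, with
unrestricted prices. Let the status quo share of the outside option be in
$[\rho,1-\rho]$, and let $P=\p^0+[-r,r]^N$. For suitable $X$ and $\T$, both
assumptions hold, and the market is regular if $\beta=1$ or $\alpha=\beta=0$.
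The constant depends only on $\rho$ and $r$.
\end{enumerate}
\end{prop}

Under logit demand, then, an uninformed planner essentially solves the problem
of maximizing consumer surplus without a deficit. Under linear demand she can
take $(\alpha,\beta)=(0,1)$. Consumers, counting the rebate, then do at least as
well, up to $\varepsilon$, as under the full-information scheme of
\citet{GGGTT2021}, provided its prices lie in $P$. Under general mixed logit,
Assumption \ref{ass:eq} remains a hypothesis. It is used only to ensure that the
announced taxes move the market to the intended prices.

\section{Limits to learning: Sample size, design and concavity}

We now show that the main features of Theorem \ref{thm:main} are unavoidable.
Let the objective be total surplus. Say that a procedure \emph{succeeds} in a
market if, with probability at least $2/3$, it achieves $\widehat R\ge0$ and
$\widehat\W\ge\W^*-\varepsilon_0$. Say that it uses \emph{uncorrelated
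variation} if the prices shown to each shopper satisfy
$\E[(p_i-p_i^0)(p_j-p_j^0)]=0$ for all $i\ne j$, conditional on earlier prices
and purchases. This covers changing one price at a time, and also adding
independent mean-zero noise to all prices.

\begin{thm}\label{thm:lower}
There are absolute constants $K,\varepsilon_0,\kappa_0>0$ such that the
following holds for all large even $N$. Consider the markets that satisfy
Assumptions \ref{ass:demand} and \ref{ass:eq}, and a procedure that uses at most
$n$ shoppers.
\begin{enumerate}
\item If it succeeds in every regular market with linear demand, then
$n\ge\kappa_0N$.
\item If it does so using uncorrelated variation, then $n\ge\kappa_0N^2$.
\item If it succeeds in every market, then $n\ge e^{\kappa_0N}$.
\end{enumerate}
These bounds hold even if costs are known and each firm sells one good.
\end{thm}

Appendix \ref{app:lower} contains the proof. The example behind the first two
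parts has two sectors. Goods are mutual complements in one and mutual
substitutes in the other, and the planner does not know which goods belong to
which. She would like to subsidize the first sector and tax the second. Each
cross-price effect is of relative size $1/N$. When prices move together, the
effects add up and a good's sales reveal its sector. When prices move
independently, the effects largely cancel.

The same example limits what can be done with a noisy spillover matrix. Suppose
that the planner's only data are the off-diagonal entries of $\D$, normalized to
have diagonal $-1$, observed with independent Gaussian errors of variance
$\sigma^2$. The appendix shows that success requires $\sigma^2=O(1/N)$.

\section{Conclusion}

Optimal taxes in an oligopoly depend on the entire network of demand spillovers
and on the curvature of demand. Yet they can be learned from a sample that is
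only proportional to the number of goods. The reason is that consumer
optimization makes all derivatives of demand symmetric, so the effect of one
price on every firm can be measured as the effect of every price on one good.
Two questions remain open. One is the optimal dependence of the sample size on
accuracy. The other is whether a linear sample suffices when complementarities
grow with the size of the market, so that $K$ is unbounded.

\clearpage
\appendix

\section{Proofs for the learning procedure}\label{app:main}

In this appendix, $C$ denotes a number bounded by a polynomial in $K$, which may
change from line to line. We measure quantities by the dual norm
$\|\y\|_*=(\sum_iy_i^2/q_i^0)^{1/2}$. We will use that
$|\dd{\x}{\y}|\le\|\x\|\|\y\|_*$, that $\|\x\|\le\|\x\|_\infty$, and that
$\|\y\|_*\le a$ whenever $|y_i|\le aq_i^0$ for all $i$. By \eqref{eq:t},
$\|\bt\|_\infty\le3K$ on $P$. To \emph{clip} a vector to a box is to replace
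each coordinate by the nearest point of the corresponding side. Clipping does
not increase the $\|\cdot\|$-distance to any point of the box.

\subsection{Smoothness}

\begin{lem}\label{lem:smooth}
\begin{enumerate}
\item On $X$, we have $\|\q\|_*\le K$, $\|\D\x\|_*\le K\|\x\|$ and
$\|\Om\x\|_*\le K\|\x\|$. Moreover
$\|\HH[\m]-\HH[\m']\|_*\le2K^2\|\m-\m'\|$ for $\m,\m'\in[-K,K]^N$.
\item There is $L$ with $1\le L\le C$ such that, for $F\in\{\W,R\}$, $\p\in P$,
$\bd\in P-\p$ and $s\in[0,1]$,
\[
|\dd{\nabla F(\p)}{\bd}|\le L,\qquad
|F(\p+s\bd)-F(\p)-s\dd{\nabla F(\p)}{\bd}|\le Ls^2.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The bound on $\q$ is immediate. Let $\A$ be symmetric with
$\sum_j|A_{ij}|\le Kq_i^0$ for all $i$. By the Cauchy--Schwarz inequality,
$(\A\x)_i^2\le Kq_i^0\sum_j|A_{ij}|x_j^2$. Dividing by $q_i^0$ and summing gives
$\|\A\x\|_*\le K\|\x\|$. This applies to $\D$ and $\Om$. It also applies to
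$A_{ij}=\sum_k|\partial_j\partial_kq_i|$, which is symmetric because
$\q=-\nabla\CS$. Since $|\HH[\m]_i-\HH[\m']_i|\le2K\sum_jA_{ij}|m_j-m_j'|$, part
(1) follows.

For $\p,\p'\in P$,
\[
\Om(\p')\bigl(\bmu(\p')-\bmu(\p)\bigr)
=\q(\p')-\q(\p)-\bigl(\Om(\p')-\Om(\p)\bigr)\bmu(\p).
\]
Entry $i$ of the right side is at most $2K^2q_i^0\|\p'-\p\|_\infty$ in absolute
value. Also $\|\Om\x\|_*\ge\|\x\|/K$, because
$\dd{\x}{\Om\x}\ge\|\x\|^2/K$. So $\bmu$, and hence $\bt$, is $C$-Lipschitz from
$\|\cdot\|_\infty$ to $\|\cdot\|$. For fixed $\x$ with $\|\x\|_\infty\le4K$, the
vectors $\q$, $\D\x$ and $\HH[\x]$ are bounded by $C$ in $\|\cdot\|_*$, and are
$C$-Lipschitz in $\p$ from $\|\cdot\|_\infty$ to $\|\cdot\|_*$, by Assumption
\ref{ass:demand}. By part (1) and \eqref{eq:id}, the same is true of
$\nabla\Pi$ and $\nabla R$, and so of
$\nabla\W=-\q+\alpha\nabla\Pi+\beta\nabla R$. Since $\|\bd\|_\infty\le K$, part
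(2) follows.
\end{proof}

\subsection{Measurement}

Below, $\eta,\gamma\in(0,\frac12)$. Every estimate uses new shoppers, so its
guarantee holds conditional on all earlier data.

\begin{lem}\label{lem:test}
Let $\p\in P$ and $\|\x\|_\infty\le4K$. In one round, each of $\q(\p)$,
$\D(\p)\x$ and $\Om(\p)\x$ can be estimated within $\eta$ in $\|\cdot\|_*$, with
probability at least $1-\gamma$, from $CN\eta^{-3}\log(1/\gamma)$ shoppers. The
same holds for $\HH[\x]$ with $CN\eta^{-4}\log(1/\gamma)$ shoppers.
\end{lem}

\begin{proof}
Take $0<h\le1/(4K^2)$, so that all prices below lie in $X$. The four vectors are
estimated, respectively, by averaging independent copies of
\[
\y(\p),\quad \frac{\y(\p+h\x)-\y(\p-h\x)}{2h},\quad
-\frac{\bxi\circ\y(\p+h\bxi\circ\x)}{h},\quad
\frac{2\bigl(\y(\p+h\bxi\circ\x)-\y(\p)\bigr)}{h^2},
\]
with a new $\bxi$ for each copy. Expand $q_i$ around $\p$. Terms of odd degree
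in $\bxi$ have mean zero, so Assumption \ref{ass:demand} gives
\begin{align*}
\bigl|q_i(\p+h\x)-q_i(\p-h\x)-2h(\D\x)_i\bigr|&\le Ch^3q_i^0,\\
\bigl|\E\,\xi_iq_i(\p+h\bxi\circ\x)+h(\Om\x)_i\bigr|&\le Ch^3q_i^0,\\
\bigl|\E\,q_i(\p+h\bxi\circ\x)-q_i(\p)-\tfrac12h^2\HH[\x]_i\bigr|&\le Ch^4q_i^0.
\end{align*}
Thus each statistic has bias at most $Ch^2$ in $\|\cdot\|_*$. Its $i$th
coordinate has second moment at most $Cq_i^0h^{-2}$ in the first three cases and
$Cq_i^0h^{-4}$ in the last. So the average of $n$ copies deviates from its mean
by a vector whose expected squared norm is at most $CN/(nh^2)$, or $CN/(nh^4)$.
Choose $h^2=\eta/C$ and $n=CN\eta^{-3}$, or $n=CN\eta^{-4}$. By Markov's
inequality, the average is within $\eta/3$ of its target with probability at
least $3/4$.

Form $C\log(1/\gamma)$ independent averages. By Hoeffding's inequality, with
probability at least $1-\gamma$ more than half of them are within $\eta/3$ of
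the target. Report an average that is within $2\eta/3$ of more than half of the
averages, or an arbitrary one if there is none. On the stated event such an
average exists, and any such average is within $\eta$ of the target.
\end{proof}

\begin{lem}\label{lem:markup}
Let $\p\in P$. With $CN\eta^{-3}\log^2(1/(\eta\gamma))$ shoppers and
$C\log(1/\eta)$ rounds, the planner can find $\m\in[-K,K]^N$ such that
$\|\m-\bmu(\p)\|\le\eta$ with probability at least $1-\gamma$.
\end{lem}

\begin{proof}
Start from $\m=\bm0$ and repeat the following $k=\lceil K^2\log(2K/\eta)\rceil$
times. Estimate $\q-\Om\m$ by a vector $\bm g$ with error at most $\eta/(2K)$ in
$\|\cdot\|_*$, allowing failure probability $\gamma/k$. Then replace $\m$ by
$\m+K^{-1}\diag(\q^0)^{-1}\bm g$, clipped to $[-K,K]^N$.

We have $\diag(\q^0)/K\preceq\Om\preceq K\diag(\q^0)$. So
$\I-K^{-1}\diag(\q^0)^{-1}\Om$, which is self-adjoint for the inner product of
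$\|\cdot\|$, has norm at most $1-K^{-2}$. Since $\q-\Om\m=\Om(\bmu-\m)$, a
successful step takes an error $e=\|\m-\bmu\|$ to at most
$(1-K^{-2})e+\eta/(2K^2)$. The initial error is at most $K$, so the final error
is at most $K\exp(-k/K^2)+\eta/2\le\eta$. Lemma \ref{lem:test} gives the sample
size.
\end{proof}

\begin{lem}\label{lem:grad}
Let $\p\in P$. With $CN\eta^{-4}\log^2(1/(\eta\gamma))$ shoppers and
$C\log(1/\eta)$ rounds, the planner can estimate the affine functions
$\bd\mapsto\dd{\nabla\W(\p)}{\bd}$ and
$\bd\mapsto R(\p)+\dd{\nabla R(\p)}{\bd}$ within $\eta$, uniformly on $P-\p$,
with probability at least $1-\gamma$.
\end{lem}

\begin{proof}
Use Lemma \ref{lem:markup} to obtain estimates $\m^0$ and $\m$ of $\bmu(\p^0)$
and $\bmu(\p)$ with accuracy $\eta'$. Put $\widehat\bt=\p-\p^0+\m^0-\m$. Then
$\|\widehat\bt\|_\infty\le3K$, and $\|\widehat\bt-\bt(\p)\|\le2\eta'$ by
\eqref{eq:t}. Use Lemma \ref{lem:test} to estimate $\q$, $\D\m$,
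$\D\widehat\bt$ and $\HH[\m]$ with accuracy $\eta'$. Allow failure probability
$\gamma/6$ for each of the six estimates. Substitute them into \eqref{eq:id} and
into $R=\dd{\bt}{\q}$. By Lemma \ref{lem:smooth}(1), the errors in $R$ and in
the gradients are at most $C\eta'$. Since $\|\bd\|\le K$, it suffices to take
$\eta'=\eta/C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\emph{The procedure.} Let $\eta=\varepsilon/8$ and start at $\p=\p^0$. Estimate
the two affine functions of Lemma \ref{lem:grad}. Maximize the minimum of the
two estimates over $P-\p$. This is a linear program; let $\widehat\ell$ be its
value and $\bd$ a solution. If $\widehat\ell\le7\eta$, stop. Otherwise replace
$\p$ by $\p+s\bd$, where $s=\min\{1,\widehat\ell/(4L)\}$, and repeat. Stop in
any case after $J=\lceil22L^2/\varepsilon^2\rceil+1$ iterations. Let
$\widehat\p\in P$ be the last candidate.

If no move was made, announce $\widehat\btau=\bm0$. Otherwise use Lemma
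\ref{lem:markup} and \eqref{eq:t} to estimate $\bt(\widehat\p)$ with an accuracy
$\eta_1$ to be chosen. Clip the estimate to $\T$ and announce it. Allow failure
probability $\delta/(J+1)$ for each iteration and for the last step. From now on
we work on the event, of probability at least $1-\delta$, that nothing fails.

\emph{Each move is a feasible improvement.} Suppose that $R(\p)\ge0$, as holds
at $\p^0$. We have $|\widehat\ell-\ell(\p)|\le\eta$ and $\ell(\p)\le L$. If a
move is made, then $s=\widehat\ell/(4L)$, and both true affine functions are at
least $\widehat\ell-\eta\ge\frac67\widehat\ell$ at $\bd$. By Lemma
\ref{lem:smooth}(2),
\begin{align*}
\W(\p+s\bd)-\W(\p)&\ge\tfrac67s\widehat\ell-Ls^2\ge\widehat\ell^{\,2}/(8L),\\
R(\p+s\bd)&\ge(1-s)R(\p)+\tfrac67s\widehat\ell-Ls^2\ge\widehat\ell^{\,2}/(8L).
\end{align*}
Both bounds are at least $\varepsilon^2/(11L)$, since
$\widehat\ell>\frac78\varepsilon$. Welfare varies by at most $2L$ on $P$, so
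there are at most $22L^2/\varepsilon^2$ moves. The procedure therefore stops
because $\widehat\ell\le7\eta$, which gives $\ell(\widehat\p)\le\varepsilon$. If
$\ell(\p^0)>\varepsilon$, then in the first iteration
$\widehat\ell>\frac78\ell(\p^0)>7\eta$. In that case a move is made, and it
gains at least $\ell(\p^0)^2/(11L)$.

\emph{Implementation.} If no move was made, the status quo remains, and parts
(1) and (2) hold. Otherwise $\|\widehat\btau-\bt(\widehat\p)\|\le\eta_1$. Write
$\p^*=\p^*(\widehat\btau)$. Assumption \ref{ass:eq} gives
$\|\p^*-\widehat\p\|\le K\eta_1$. By Lemma \ref{lem:smooth}(1),
$\|\q(\p^*)-\q(\widehat\p)\|_*$ and $|\CS(\p^*)-\CS(\widehat\p)|$ are at most
$K^2\eta_1$. Realized revenue is $\dd{\widehat\btau}{\q(\p^*)}$. Realized profit
is $\dd{\p^*-\bc-\widehat\btau}{\q(\p^*)}$, and its first factor is within
$(K+1)\eta_1$ of $\bmu(\widehat\p)$. Hence $|\widehat R-R(\widehat\p)|$ and
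$|\widehat\W-\W(\widehat\p)|$ are at most $C\eta_1$. Choose
$\eta_1=\varepsilon^2/C$ so small that these errors and $K\eta_1$ are at most
$\varepsilon^2/(22L)$. This is at most half of $R(\widehat\p)$, and at most half
of the gain from the first move. Parts (1) and (2) follow.

\emph{Sample size.} There are at most $C\varepsilon^{-2}$ iterations, each using
$CN\varepsilon^{-4}\log^2(1/(\varepsilon\delta))$ shoppers. The last step uses
$CN\varepsilon^{-6}\log^2(1/(\varepsilon\delta))$. Each of these stages takes
$C\log(1/\varepsilon)$ rounds.

\emph{Global optimality.} Let the market be regular. Let $\p^1$ attain $\W^*$,
and let $\p^2\in P$ satisfy $R(\p^2)\ge1/K$. Put
$\Gamma=\W^*-\W(\widehat\p)\ge0$. For $k=1,2$, let $\bd^k\in P-\widehat\p$ be
$1/K$ times the initial velocity of the path from $\widehat\p$ to $\p^k$. With
all gradients taken at $\widehat\p$, concavity gives
\[
\dd{\nabla\W}{\bd^1}\ge\frac{\Gamma}{K^3},\qquad
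R(\widehat\p)+\dd{\nabla R}{\bd^k}\ge
\Bigl(1-\frac1K\Bigr)R(\widehat\p)+\frac{R(\p^k)}{K}\ge\frac{R(\p^k)}{K}.
\]
Let $\theta=2K^2\varepsilon$. If $\theta>\frac12$, then
$\Gamma\le2L\le C\varepsilon$. Otherwise take
$\bd=(1-\theta)\bd^1+\theta\bd^2\in P-\widehat\p$. Then
$R(\widehat\p)+\dd{\nabla R}{\bd}\ge2\varepsilon>\ell(\widehat\p)$, so the
definition of $\ell$ forces
\[
\varepsilon\ge\dd{\nabla\W}{\bd}\ge\frac{\Gamma}{2K^3}-\theta L.
\]
Again $\Gamma\le C\varepsilon$. Thus $\widehat\W\ge\W^*-C\varepsilon$. Running
the procedure with $\varepsilon/C$ in place of $\varepsilon$ gives part (3) and
preserves the other claims. \qed

\section{Analysis of standard demand systems}\label{app:examples}

We prove the three parts of Proposition \ref{prop:ex} in turn.

\subsection{Mixed logit}

A type $(\bm v,a)$ buys good $i$ with probability
$s_i=e^{v_i-ap_i}/(1+\sum_je^{v_j-ap_j})$, and $q_i=\E s_i$. If the sides of $X$
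have length at most $w$, then $s_i(\p)/s_i(\p^0)$ lies between $e^{-2a_+w}$ and
$e^{2a_+w}$. We have $\partial_js_i=-as_i(1_{\{i=j\}}-s_j)$. So differentiating
a monomial of degree $k$ in the $s_i$ produces monomials of degree at most
$k+1$. Their absolute values, summed over the terms and over $j$, total at most
$2ak$ times the original. By induction,
$\sum|\partial_{j_1}\cdots\partial_{j_k}s_i|\le(2a)^kk!\,s_i$. Taking
expectations gives the derivative bounds.

The block of $\Om$ that belongs to firm $f$ is
$\E[a(\diag(\bm s_f)-\bm s_f\bm s_f^{\mathsf T})]$, where
$\bm s_f=(s_i)_{i\in f}$. On $P$ we have $\sum_{i\in f}s_i\le1-\rho$, so the
Cauchy--Schwarz inequality gives $\Om\succeq a_-\rho\diag(\q)$. The off-diagonal
entries of $\Om$ are nonpositive, and row $i$ sums to at least $a_-\rho q_i$.
Evaluating $\Om\bmu=\q$ at a coordinate where $|\mu_i|$ is largest gives
$\|\bmu\|_\infty\le1/(a_-\rho)$.

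\subsection{Linear demand}

Each firm's profit is concave in its own prices. The vector of marginal profits,
$\q-\Om(\p-\bc-\btau)$, is the gradient of a quadratic function with Hessian
$\D-\Om\prec0$. The equilibrium is therefore the unique maximizer of that
function on $X$. By hypothesis it solves the first-order conditions, which read
$(\Om-\D)\x=\Om\btau$ with $\x=\p-\p^0$. Any solution of this linear equation
has $\dd{\x}{\Om\x}\le\dd{\x}{\Om\btau}$, hence
$\dd{\x}{\Om\x}\le\dd{\btau}{\Om\btau}$, hence $\|\x\|\le K\|\btau\|$. This
gives Assumption \ref{ass:eq}.

Let $\bm G=\D\Om^{-1}\D\succeq0$. The Hessians of $\CS$, $\Pi$ and $R$ are
$-\D$, $2\bm G$ and $2\D-2\bm G$. So $R$ is concave. The Hessian of $\W$ is
$(2\beta-1)\D-2(\beta-\alpha)\bm G\preceq0$, so straight lines serve as the
required paths. At the status quo,
$\dd{\nabla R}{\bmu}=\dd{\q-\D\bmu}{\bmu}\ge\Pi(\p^0)\ge1/K$. By Lemma
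\ref{lem:smooth}(2), a short step in the direction $\bmu(\p^0)$ gives
$R\ge1/C$.

\subsection{Logit}

Here ``bounded'' means bounded in terms of $\rho$ and $r$. Let $q_o$ be the
outside share and $Q_f=\sum_{i\in f}q_i$. Each good of firm $f$ has markup
$1/(1-Q_f)=1+\pi_f$, where $\pi_f=Q_f/(1-Q_f)$ is the firm's profit. For any
costs and ownership, the logit pricing game has a unique equilibrium, which is
characterized by the first-order conditions \citep{NS}.

On $P$ we have $q_o\ge\rho e^{-r}$, so markups are bounded and $\bt(P)$ lies in
a bounded cube $\T$. For $\btau\in\T$, equilibrium prices are at least
$c_i+\tau_i\ge p_i^0-1/\rho+\tau_i$. So $q_o\ge\rho'$ for some $\rho'>0$ that
depends only on $\rho$ and $r$. Equilibrium markups are therefore bounded, and
all these equilibria lie in a bounded cube $X$ around $\p^0$. Part (1) gives
Assumption \ref{ass:demand}.

Differentiate $\pi_f=Q_f/(1-Q_f)$ at the prices $p_i=c_i+\tau_i+1+\pi_{f(i)}$,
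where $f(i)$ owns good $i$. This gives
\[
d\pi_f=-\sum_{i\in f}q_i\,d\tau_i
+\pi_f\sum_{j\notin f}q_j\,(d\tau_j+d\pi_{f(j)}).
\]
Since $\pi_f\sum_{j\notin f}q_j\le Q_f\le1-\rho'$, this system is invertible,
and $\max_f|d\pi_f|$ is at most a bounded multiple of
$\sum_iq_i|d\tau_i|\le K\|d\btau\|$. The implicit function theorem, applied
along segments in $\T$, gives Assumption \ref{ass:eq}.

For regularity we use quantities as coordinates, as \citet{LiHuh} do for a
seller's profit. Total surplus equals
$S=\dd{\bm v-\bc}{\q}-\sum_iq_i\log q_i-q_o\log q_o$, which is concave in $\q$.
The functions $\CS=-\log q_o$ and $\Pi=\sum_fQ_f/(1-Q_f)$ are convex. So
$R=S-\CS-\Pi$ is concave. If $\beta=1$, then $\W=S-(1-\alpha)\Pi$ is concave. If
$\alpha=\beta=0$, then $1-e^{-\W}=\sum_iq_i$ is linear, and we take
$\phi(u)=1-e^{-u}$ on the range of $\W$.

Join $\p$ to $\p'$ by moving quantities along a straight line. Then
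$e^{v_i-p_i}=q_i/q_o$ stays between its values at the endpoints, so the path
stays in $P$. Its initial velocity has coordinates
$(q_o'/q_o)(1-e^{-(p_i'-p_i)})$, where $q_o'$ is the outside share at $\p'$.
Each is a nonnegative bounded multiple of $p_i'-p_i$, as required. Finally,
moving to $\q=(1-s)\q^0$ raises every price by at least $s$ and lowers every
markup. Thus $R\ge s(1-s)\rho$, and the prices lie in $P$ for a small $s>0$ that
depends only on $\rho$ and $r$. \qed

\section{Proofs for the limits to learning}\label{app:lower}

\subsection{A common setting}

Each firm sells one good, $q_i^0=1/(2N)$, and $p_i^0-c_i=1$. Write
$\x=\p-\p^0$ and $\av{\x}{\y}=\dd{\x}{\y}/N$. In the coordinates $\x$, let
$P=[-\frac15,\frac15]^N$ and $X=[-\frac12,\frac12]^N$, and let firms choose
prices in $X$. Let $\T=[-\frac12,\frac12]^N$. A shopper buys one unit of good
$i$ with probability $q_i$, and nothing with the remaining probability. In all
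our markets, $\frac14\le2Nq_i\le\frac74$ on $X$.

Markups will have the form $\bmu=\one-\x+\bm e(\x)$. Here $\bm e(\bm0)=\bm0$,
and the Jacobian of $\bm e$ has operator norm at most $\frac18$ on $X$, for both
the sup norm and the Euclidean norm. This implies Assumption \ref{ass:eq}.
Indeed, $\bt=2\x-\bm e(\x)$ maps $P$ into $\T$. Firm $i$'s marginal profit is
$\Omega_{ii}(\tau_i-t_i(\x))$, where $t_i$ increases in $x_i$ and has the sign
of $x_i$ and absolute value above $\frac12$ at $x_i=\pm\frac12$. So the
equilibria are exactly the fixed points of the contraction
$\x\mapsto(\btau+\bm e(\x))/2$ of $X$, and the fixed point is Lipschitz in
$\btau$.

Markets are indexed by $\z=(\bm\zeta,-\bm\zeta)$, where $\bm\zeta$ is uniform on
$\{-1,1\}^{N/2}$. Thus $\av{\z}{\one}=0$. By Hoeffding's inequality, for any
fixed $\x\in[-\frac12,\frac12]^N$ and $u>0$,
\begin{equation}\label{eq:hoeff}
\Pr\bigl(\av{\z}{\x}\ge u\bigr)\le e^{-Nu^2}.
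\end{equation}
The \emph{base market} has $2N\q=\one-\x$.

\subsection{Proof of Theorem \ref{thm:lower}, parts (1) and (2)}

Let $2N\q=\one-\M\x$, where $M_{ii}=1$ and $M_{ij}=(z_i+z_j)/(8N)$ for $i\ne j$.
The absolute row sums of $\M-\I$ are at most $\frac18$. So $\M$ is positive
definite, and $\bm e=(\I-\M)\x$ has the properties above. Assumption
\ref{ass:demand} holds with an absolute constant, and the market is regular by
Proposition \ref{prop:ex}(2).

The equilibrium is $\x=(\I+\M)^{-1}\btau$. Let $\A=\M(\I+\M)^{-1}$, so that
$0\preceq\A\preceq\I$. The vectors $\one\pm\z$ are eigenvectors of $\M$, with
eigenvalues $1\pm\kappa$, where $\kappa=(1-2/N)/8$. Hence $\A\one=a\one+b\z$,
with $0<a<1$ and $b=\kappa/(4-\kappa^2)\in[\frac1{64},1]$ for $N\ge4$. Revenue
and the gain $\Delta\W$ in total surplus satisfy
\[
2R=\av{\btau}{\one}-\av{\btau}{\A\btau},\qquad
2\Delta\W=-a\av{\btau}{\one}-b\av{\btau}{\z}-\tfrac12\av{\x}{\M\x}.
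\]
Take $\btau=-s\z+2s^2\one$ with $s=1/400$. Then $\x\in P$ and
$\av{\x}{\M\x}\le\av{\btau}{\btau}\le2s^2$. So $R\ge0$ and
$2\Delta\W\ge bs-3s^2\ge s/200$. Fix $\varepsilon_0\le s/800$, so that the
optimal gain is at least $2\varepsilon_0$. Any tax with $R\ge0$ has
$\av{\btau}{\one}\ge0$. If it also has $\Delta\W\ge\varepsilon_0$, then
$\av{\btau}{\z}\le-2\varepsilon_0$. A successful procedure therefore gives the
event $E=\{\av{\widehat\btau}{\z}\le-2\varepsilon_0\}$ probability at least
$2/3$.

Let $\mathbb P$ be the joint law of $\z$, the test prices, the purchases and
$\widehat\btau$. Let $\mathbb Q$ be their law when purchases are generated by
the base market instead. Under $\mathbb Q$, the tax is independent of $\z$, so
$\mathbb Q(E)\le e^{-4N\varepsilon_0^2}$ by \eqref{eq:hoeff}. The
data-processing inequality for relative entropy gives
\begin{equation}\label{eq:kl}
\mathrm{KL}(\mathbb P\,\|\,\mathbb Q)\ge
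\mathbb P(E)\log\frac1{\mathbb Q(E)}-\log2\ge\tfrac83N\varepsilon_0^2-\log2.
\end{equation}
By the chain rule, the left side is the sum over shoppers of the expected
relative entropy between the two distributions of a purchase, given $\x$ and
$\z$. In the base market, each good is bought with probability at least
$1/(4N)$, and nothing is bought with probability at least $1/4$. Bounding
relative entropy by the $\chi^2$ divergence, each term is at most
$2\av{\bm e}{\bm e}$. Since
$-8\bm e=\av{\one}{\x}\z+\av{\z}{\x}\one-2\,\z\circ\x/N$, this is at most
\[
\av{\one}{\x}^2+\av{\z}{\x}^2+N^{-2}\le1.
\]
So $\mathrm{KL}(\mathbb P\,\|\,\mathbb Q)\le n$, and \eqref{eq:kl} proves part
(1).

Given earlier prices and purchases, $\x$ is independent of $\z$. With
uncorrelated variation, each of the two squares in the last display therefore
has expectation at most $1/(4N)$. So
$\mathrm{KL}(\mathbb P\,\|\,\mathbb Q)\le n/N$, which proves part (2).

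If the data are instead the entries $M_{ij}$, $i<j$, with Gaussian errors of
variance $\sigma^2$, the relative entropy is
$\sum_{i<j}M_{ij}^2/(2\sigma^2)\le1/(64\sigma^2)$. Then \eqref{eq:kl} gives
$\sigma^2=O(1/N)$.

\subsection{Proof of Theorem \ref{thm:lower}, part (3)}

Fix a smooth function $\Psi(u,v)$ that vanishes outside
$[-\frac12,\frac12]\times[\frac12,\frac32]$ and equals $u$ on
$[-\frac14,\frac14]\times[\frac34,\frac54]$. Let $\theta>0$ be a small absolute
constant and $r=\theta/12$. Define market $\z$ by
\[
2\CS=-\av{\one}{\x}+\tfrac12\av{\x}{\x}
-\theta r^2\,\Psi\bigl(\av{\one}{\x}/r,\ \av{\z}{\x}/r\bigr).
\]
Then $2Nq_i=1-x_i+\theta r(\Psi_u+z_i\Psi_v)$. Every $k$th price derivative of
the last term is $O(\theta r^{1-k}N^{-k})$. So the Jacobian of $2N\q$ differs
from $-\I$ by entries of size $O(\theta/N)$. For $N\ge1/r$, differentiating
$\mu_i=-q_i/\partial_iq_i$ shows that the entries of the Jacobian of $\bm e$ are
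also $O(\theta/N)$. For small $\theta$, therefore, $\CS$ is convex, $\bm e$ has
the properties above, and both assumptions hold with an absolute constant.

Consider $\x=u\one+r\z$ with $u=\theta r/2+2r^2$. For small $\theta$, this point
is in $P$, and $\Psi$ equals its first argument nearby. There
$2N\q=\bmu=(1+\theta r)\one-\x$ and $\bt=4r^2\one+2r\z$. Hence
\begin{align*}
2R&=4r^2(1+\theta r-u)-2r^2\ge0,\\
2\Delta\W&=\theta r-u-\tfrac12(u^2+r^2)\ge\tfrac12\theta r-3r^2=\tfrac14\theta r.
\end{align*}
Reduce $\varepsilon_0$, if necessary, to at most $\theta r/16$. Success in
market $\z$ then requires a strictly positive gain without a deficit.

In the base market no such gain is possible. There the equilibrium is
$\btau/2$, the condition $R\ge0$ implies $\av{\btau}{\one}\ge0$, and
$2\Delta\W\le-\frac12\av{\btau}{\one}$. Run the procedure in the base market,
independently of $\z$. By \eqref{eq:hoeff}, with probability at least
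$1-(n+1)e^{-Nr^2/4}$, all test prices and the point $\widehat\btau/2$ satisfy
$\av{\z}{\x}<r/2$. In that open region market $\z$ coincides with the base
market. We can therefore couple the runs in the two markets so that, on this
event, they announce the same tax. The point $\widehat\btau/2$ solves the
first-order conditions of market $\z$, so it is the equilibrium there too, with
the same revenue and welfare. The tax thus fails in market $\z$. A procedure
that succeeds in every market must have $(n+1)e^{-Nr^2/4}\ge2/3$, which proves
part (3). \qed

\end{document}
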